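\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\gd}{\mathfrak{g}^\vee}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Mbar}{\overline{M}_{0,2}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
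\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

\title{The Quantum Connection for Arbitrary Slices\\ of the Affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every slice of the affine Grassmannian of a simple group $G$ has a partial resolution given by a sequence of fundamental coweights. We compute its quantum connection, for all $G$ and all such sequences. When the partial resolution is singular, we define the connection on intersection cohomology by counting curves on an auxiliary resolution, and we show that the auxiliary choices do not matter. If $G$ is simply laced, or if the partial resolution is smooth, the result is the trigonometric Knizhnik--Zamolodchikov connection for the Langlands dual of the \emph{affine} Lie algebra of $G$. In the remaining case it is an explicit block of that connection, and it need not be flat. This extends a theorem of I.~Danilenko, which covers minuscule coweights of simply-laced groups.
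\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $G$ be a simple complex group with Langlands dual Lie algebra $\gd$. The transversal slices $\Gr^\lambda_\mu$ in its affine Grassmannian are affine Poisson varieties. Writing $\lambda$ as a sum of fundamental coweights $\lambda_1,\dots,\lambda_l$ gives a partial resolution $X=\Gr^{\ul}_\mu$, which is smooth whenever the slice has any symplectic resolution \cite{KWWY}.

I.~Danilenko \cite{D2} identified the quantum connection of $X$ with the trigonometric Knizhnik--Zamolodchikov (KZ) connection of $\gd$, building on \cite{BMO,MO,Su,V}. His theorem has two hypotheses: $G$ is simply laced, and every $\lambda_i$ is minuscule. It ties these spaces to quantum link invariants in the program of M.~Aganagic \cite{A1,A3}, and to Gaudin algebras in \cite{IKR}. Those works also keep the minuscule hypothesis.

Each hypothesis reflects an obstacle. Without the second, $X$ is usually singular and has no Gromov--Witten theory in the ordinary sense. Without the first, the quantum connection is not the KZ connection of $\gd$. This failure is pointed out in \cite[\S7.2.7]{A3}, where it is reported that the KZ connection of $\gd$ comes instead from an orbifold quotient of a simply-laced slice.

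In this paper we compute the quantum connection of $X$ with neither hypothesis. It is governed by the affine Lie algebra $(\widehat{\mathfrak g})^\vee$, whose Cartan matrix is the transpose of that of $\widehat{\mathfrak g}$. This algebra is twisted when $G$ is not simply laced.

\subsection{Overview of the main result}

\subsubsection{Quantum multiplication on intersection cohomology}

Let $T=A\times\C^\times_\hbar$ be the product of a maximal torus and the loop rotations, with equivariant parameters $x\in\mathfrak a$ and $\hbar$. The space $X$ carries natural divisor classes $D_1,\dots,D_l$. Equivariant resolutions of the Schubert varieties $\overline{\Gr^{\lambda_i}}$ induce a resolution $Z_\mu\to X$, and the decomposition theorem gives maps
\[
\IH^*_T(X)\xrightarrow{\ \iota\ }H^*_T(Z_\mu)\xrightarrow{\ \pr\ }\IH^*_T(X).
\]
For $\mathbf d=\sum d_ie_i\in\mathbb Z^l$, let $Q_{\mathbf d}$ be the genus zero two-point Gromov--Witten operator of $Z_\mu$ for curves of degree $d_i$ on $D_i$ and of \emph{degree zero on every exceptional divisor}. We define
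\begin{equation}\label{EqDef}
D_i*\gamma=D_i\cup\gamma+\sum_{\mathbf d\neq0}d_i\,q^{\mathbf d}\,\pr Q_{\mathbf d}\,\iota(\gamma),
\qquad
\nabla^Q_i=q^{e_i}\frac{\partial}{\partial q^{e_i}}-D_i*{}.
\end{equation}
If $X$ is smooth, then $Z_\mu=X$ and this is the usual quantum connection. If $X$ is singular, the definition depends a priori on choices, and flatness is not automatic.

\subsubsection{Identification}

Let $r\in\{1,2,3\}$ be the lacing number of $G$, and put $\zeta=e^{2\pi\sqrt{-1}/r}$. There is a simply-laced simple Lie algebra $\gt$ with a diagram automorphism $\sigma$ of order $r$ such that $\gt^{\,\sigma}=\gd$. Write $\lambda_i=\omega_{b_i}$. The fundamental $\gd$-module $V_b$ is a summand of a fundamental $\gt$-module $\Vt_b$, so there is a projection
\[
\Pi\colon\ \Vt=\Vt_{b_1}\otimes\dots\otimes\Vt_{b_l}\ \longrightarrow\ V=V_{b_1}\otimes\dots\otimes V_{b_l}.
\]
The trigonometric KZ connection of $(\widehat{\mathfrak g})^\vee$ on the weight space $\Vt[\mu]$ is $\nabla^{KZ}_i=z_i\partial_{z_i}-H_i$, where
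\begin{align}
H_i&=\Big(x+\frac\hbar2\mu\Big)^{(i)}+\hbar\sum_{j<i}\rr^{ji}(z_j/z_i)-\hbar\sum_{j>i}\rr^{ij}(z_i/z_j),\label{EqH}\\
\rr(z)&=\Omega_-+\sum_{s=0}^{r-1}\frac{z}{\zeta^s-z}\,(\sigma^s\otimes1)\widetilde\Omega.\label{EqR}
\end{align}
Here $\widetilde\Omega$ is the Casimir tensor of $\gt$, and $\Omega_-$ is the lower triangular half of the Casimir tensor of $\gd$. The normalizations are fixed in Sections \ref{SecNotation} and \ref{SecKZ}. Writing $\widetilde\lambda_i$ for the highest weight of $\Vt_{b_i}$, put
\[
\psi=-\hbar\sum_{i<j}\sum_{s=0}^{r-1}(\widetilde\lambda_i,\sigma^s\widetilde\lambda_j)\log\big(1-\zeta^{-s}z_i/z_j\big).
\]
Let $r_b=1$ for the short simple roots of $\gd$ and $r_b=r$ for the long ones. Since the Dynkin diagram is a tree, we can choose roots of unity $o_b$ with
\begin{equation}\label{EqO}
(o_b/o_c)^{\min(r_b,r_c)}=-1\qquad\text{for all adjacent nodes }b,c.
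\end{equation}
Finally, geometric Satake provides a stable envelope $\Stab\colon V[\mu]\otimes H^*_T(\mathrm{pt})\to\IH^*_T(X)$, which is invertible after localization.

\begin{theorem}\label{ThmMain}
Let $G$ be any simple group, $\ul$ any sequence of fundamental coweights, and $\mu$ any weight of $V$. Put $z_i=o_{b_i}q^{e_i}$ and expand in the region $|z_1|\ll\dots\ll|z_l|$. Then
\begin{equation}\label{EqMain}
D_i*\Stab(v)=\Stab\big(\Pi H_iv+(z_i\partial_{z_i}\psi)\,v\big),\qquad v\in V[\mu].
\end{equation}
In particular, the operators $D_i*$ are rational in $q$, and they do not depend on the resolutions of the Schubert varieties or on $\iota$ and $\pr$.

If $G$ is simply laced or $X$ is smooth, then $V[\mu]=\Vt[\mu]$, and $\Stab$ identifies $\nabla^{KZ}$ with $e^{-\psi}\nabla^Qe^{\psi}$.
\end{theorem}

Thus the identification with a KZ connection holds for every slice in types $A$, $D$, $E$, including $E_8$. In the other types it holds for every slice that has a symplectic resolution. It cannot hold on $\IH^*_T(X)$ for all the remaining slices, because $\nabla^Q$ need not be flat there (Example \ref{ExNotFlat}). We do not construct a geometric model for the complement of $V[\mu]$ in $\Vt[\mu]$.

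For simply-laced $G$ we also obtain the KZ connection with arbitrary finite-dimensional irreducible modules (Corollary \ref{CorAll}). The theorem carries over to the generalized slices of \cite{BFN} (Corollary \ref{CorGen}).

For simply-laced $G$ and minuscule $\lambda_i$, Theorem \ref{ThmMain} is the main theorem of \cite{D2}, apart from the signs $o_b$. They are an instance of the shift of $q$ by a theta characteristic in \cite{MO}. They do not appear in \cite{D2}, but are needed already for $T^*\PP^2$ (Example \ref{ExSign}).

\subsubsection{Method}

As in \cite{BMO,D2}, a deformation reduces the problem to $l=2$. Localization alone cannot finish the computation, since we know almost nothing about the curves in $Z_\mu$. We combine two properties of the wall operators instead. They commute with $\gd$ by geometric Satake, and they change the weight of a tensor factor only by multiples of roots. Operators with both properties form a space of dimension at most four. To locate ours in this space, it is enough to count covers of at most three curves, all lying in the smooth locus.

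\subsection{Structure}

Section \ref{SecSlices} introduces the slices and their stable envelopes, and computes the classical multiplication. Section \ref{SecQuantum} treats the curve counts. Section \ref{SecRep} contains the proof of Theorem \ref{ThmMain} and its consequences. Appendix \ref{AppA} computes a parity, and Appendix \ref{AppB} collects what we need about the Beilinson--Drinfeld deformation.

\section{Slices of the affine Grassmannian}\label{SecSlices}

\subsection{Representation-theoretic notation}\label{SecNotation}

We take $G$ of adjoint type and use complex coefficients. Let $\Phi\subset\mathfrak a$ be the set of coroots of $G$, that is, of roots of $\gd$. For $\alpha\in\Phi$, the corresponding character of $A$ is $\alpha^\vee$. The words root, long and short, and all Dynkin types, refer to $\gd$. The set of nodes is $I$, the simple roots are $\alpha_b$, and the Weyl group is $W$. A weight of $V_b$ is \emph{extremal} if it lies in $W\omega_b$. We write $k_+=\max(k,0)$.

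The invariant form on $\mathfrak a$ is normalized so that $r_\alpha=(\alpha,\alpha)/2$ equals $1$ on the shortest roots. Thus $(\alpha,\cdot)=r_\alpha\alpha^\vee$. An element $y\in\mathfrak a$ acts on a vector of weight $\nu$ by $(\nu,y)$, and superscripts indicate the tensor factors on which an operator acts. Let
\[
\Omega_0=\Omega_<+\Omega_{\mathfrak h}+\Omega_>
\]
be the Casimir tensor of $\gd$. Here $\Omega_<$ lowers the weight of the first factor, $\Omega_>$ raises it, and $\Omega_{\mathfrak h}$ acts on a product of vectors of weights $\nu,\nu'$ by $(\nu,\nu')$. Put $\Omega_-=\Omega_<+\frac12\Omega_{\mathfrak h}$.

\subsection{Transversal slices}

General references are \cite{KWWY,Z,D1}. Let $\Gr=G((t))/G[[t]]$. Its $A$-fixed points are the points $[\nu]=t^\nu G[[t]]$, and $\Gr^\nu=G[[t]]\cdot[\nu]$. Let $Y$ be the variety of chains $[0]=L_0,L_1,\dots,L_l$ in $\Gr$ such that $L_{i-1},L_i$ are in relative position at most $\lambda_i$. Let $Y^\circ\subset Y$ be the smooth open subset where the positions are exactly $\lambda_i$, and let $m\colon Y\to\overline{\Gr^\lambda}$ send a chain to $L_l$. With $G_1=\ker(G[t^{-1}]\to G)$, put
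\[
X_0=\overline{\Gr^\lambda}\cap G_1\cdot[\mu],\qquad X=m^{-1}(X_0).
\]
We do not require $\mu$ to be dominant. Weyl conjugate weights give isomorphic varieties, so this freedom amounts to a choice of chamber for the stable envelopes.

The variety $X_0$ is affine, and loop rotation contracts it to $[\mu]$. Let $E=G[t]\cap t^\mu G_1t^{-\mu}$, a finite-dimensional unipotent group. Its action identifies $E\times X_0$ with a $T$-invariant open neighbourhood of $[\mu]$ in $\overline{\Gr^\lambda}$, and $E\times X$ with the preimage of this neighbourhood in $Y$.

By \cite[Theorem 2.9]{KWWY}, $X_0$ has a symplectic resolution if and only if $X$ is smooth, and this happens if and only if
\begin{equation}\label{EqSmooth}
\text{whenever $\mu=\textstyle\sum\nu_i$ with $\nu_i$ a weight of $V_{b_i}$, all $\nu_i$ are extremal.}
\end{equation}
In this case $X\subset Y^\circ$, because every nonempty closed $T$-invariant subset of $X$ contains a fixed point.

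\subsection{Equivariant geometry}

The $A$-fixed points of $Y$ are indexed by sequences $p=(\nu_1,\dots,\nu_l)$, where $\nu_i$ is a weight of $V_{b_i}$. The corresponding chain has $L_i=[\Sigma_i]$ with $\Sigma_i=\nu_1+\dots+\nu_i$. It lies in $Y^\circ$ exactly when all $\nu_i$ are extremal, and then the weights of $T_pY$ are
\begin{equation}\label{EqWeights}
\beta^\vee+k\hbar,\qquad \beta\in\Phi,\quad 1\le i\le l,\quad \pair{\Sigma_{i-1}}{\beta^\vee}\le k<\pair{\Sigma_i}{\beta^\vee}.
\end{equation}
In particular, the $A$-weight $\beta^\vee$ has multiplicity $\sum_i\pair{\nu_i}{\beta^\vee}_+$.

Let $\delta\in H^2_T(\Gr)$ be the class of the ample generator $\OO(1)$, normalized by
\begin{equation}\label{EqDelta}
\delta(\nu):=\delta|_{[\nu]}=(\nu,x)+\tfrac\hbar2(\nu,\nu).
\end{equation}
We put $D_i=L_i^*\delta-L_{i-1}^*\delta$. These are the classes $c_1^T(\mathcal E_i)$ of \cite{D1,D2}.

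\subsection{Resolutions of slices}

For each $b\in I$ choose a projective resolution $\pi_b\colon Z_b\to\overline{\Gr^{\omega_b}}$ which is equivariant under $G[[t]]\rtimes\C^\times_\hbar$ and is an isomorphism over $\Gr^{\omega_b}$. Put $\IC_b=\IC(\overline{\Gr^{\omega_b}})$. By the equivariant decomposition theorem \cite{BL}, we can choose equivariant morphisms
\[
\IC_b\longrightarrow\pi_{b*}\C[\dim Z_b]\longrightarrow\IC_b
\]
that restrict to the identity on $\Gr^{\omega_b}$. Taking twisted products gives a resolution $\pi\colon Z\to Y$, which is an isomorphism over $Y^\circ$, together with morphisms
\[
\IC(Y)\xrightarrow{\ \iota\ }\pi_*\C[\dim Z]\xrightarrow{\ \pr\ }\IC(Y)
\]
that restrict to the identity on $Y^\circ$. Put $Z_\mu=\pi^{-1}(X)$. Then $E\times Z_\mu$ is open in $Z$, so $Z_\mu$ is a resolution of $X$. The induced maps $\iota,\pr$ between $\IH^*_T(X)$ and $H^*_T(Z_\mu)$ commute with the classes $D_i$.

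We call a curve class on $Z$ \emph{crepant} if it has degree zero on every irreducible divisor contained in $Z\setminus Y^\circ$.

\begin{lemma}\label{LemCrepant}
A crepant class is determined, up to torsion, by its degrees $d_i$ on the $D_i$. Its degree on $c_1(Z)$ is $h^\vee\sum d_i$, where $h^\vee$ is the dual Coxeter number of $G$.
\end{lemma}

\begin{proof}
The variety $Y^\circ$ is an iterated bundle whose fibres are affine bundles over flag varieties of Picard rank one. So the $D_i$ form a basis of $H^2(Y^\circ)$, and together with the exceptional divisors they span $H^2(Z)$. By \eqref{EqWeights}, the $A$-weight of $c_1(Y^\circ)$ at $p$ is $\frac12\sum_{i,\beta}\pair{\nu_i}{\beta^\vee}\beta^\vee=h^\vee\sum_i(\nu_i,x)$. Hence $c_1(Y^\circ)=h^\vee\sum D_i$.
\end{proof}

\subsection{Stable envelopes}

Let $S_\nu\subset\Gr$ be the attracting set of $[\nu]$ for a regular dominant cocharacter. Its closure is the union of the $S_{\nu'}$ with $\nu'\le\nu$. We use geometric Satake in the following form \cite{MV}. For a $G[[t]]$-equivariant perverse sheaf $\mathcal A$ on $\Gr$, the cohomology with supports $F_\nu(\mathcal A)=H^*_{S_\nu}(\mathcal A)$ lies in a single degree. The functor $F=\bigoplus_\nu F_\nu$ is a tensor equivalence onto the category of finite-dimensional $\gd$-modules, $F_\nu$ is the space of weight $\nu$, and $F(\IC_b)=V_b$.

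Since only one degree occurs, the $T$-equivariant cohomology with supports is canonically $F_\nu(\mathcal A)\otimes H^*_T(\mathrm{pt})$. So a $T$-equivariant morphism $\phi\colon\mathcal A\to\mathcal A[2k]$ has a matrix $F(\phi)$ with entries in $H^{2k}_T(\mathrm{pt})$. Put
\[
\mathcal I=m_*\IC(Y)=\IC_{b_1}*\dots*\IC_{b_l},\qquad \mathcal K=m_*\pi_*\C[\dim Z],
\]
so that $F(\mathcal I)=V$. The set $S_\mu\cap\overline{\Gr^\lambda}$ is closed in $E\times X_0$. Forgetting supports gives
\[
\Stab\colon V[\mu]\otimes H^*_T(\mathrm{pt})\longrightarrow H^*_T(E\times X_0,\mathcal I)=\IH^*_T(X).
\]
This map intertwines $F(\phi)$ with the action of $\phi$. The only $A$-fixed point of $E\times X_0$ is $[\mu]$, so $\Stab$ is invertible after localization, and the same holds at $\hbar=0$. For this sheaf-theoretic construction, see \cite{BF,GR,N}.

\begin{remark}
Let $X$ be smooth and $\mu$ dominant. Then $\Stab(V[\mu])$ is spanned by the closures of the attracting cells, hence by the stable envelopes of \cite{MO}. Comparing the eigenvalues of the $D_i$ at $\hbar=0$, by Proposition \ref{PropClassical} below, shows that $\Stab$ sends tensor products of weight vectors to constant multiples of those envelopes.
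\end{remark}

\subsection{Classical multiplication in the stable basis}

In the minuscule case the next formula is due to Danilenko \cite{D1}. It is closely related to the description of equivariant costalks in \cite{GR}. We include a proof that applies in our setting.

\begin{proposition}\label{PropClassical}
On $V[\mu]$ we have
\[
F(D_i)=\Big(x+\frac\hbar2\mu\Big)^{(i)}+\hbar\sum_{j<i}\Omega_-^{ji}-\hbar\sum_{j>i}\Omega_-^{ij}.
\]
\end{proposition}

\begin{proof}
Write $\mathcal I=\mathcal A*\mathcal A'$, where $\mathcal A$ is the convolution of the first $i$ factors. Put $U=F(\mathcal A)$, $U'=F(\mathcal A')$ and $D=D_1+\dots+D_i$. We claim that
\begin{equation}\label{EqTwo}
F(D)=\delta(\nu)-\hbar\,\Omega_<\qquad\text{on }U[\nu]\otimes U'.
\end{equation}
The proposition follows by subtracting the formulas for $i$ and $i-1$ and using \eqref{EqDelta}.

Consider the fusion product of $\mathcal A$ and $\mathcal A'$ over $\Aff^2$ (Appendix \ref{AppB}). It is a direct image from two convolution spaces, according to which modification is made first. When $\mathcal A$ comes first, $L_1^*\delta$ extends the class $D$. When $\mathcal A'$ comes first, put $D'=L_2^*\delta-L_1^*\delta$. Both classes act on the fusion product, and by factorization they agree away from the diagonal. By Lemma \ref{LemWall}, $F(D)-F(D')=-\hbar M$ for a constant $\gd$-linear operator $M$.

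In the first convolution space, the condition $L_1\in\overline{S_\nu}$ is closed. These conditions filter $U\otimes U'$ by constant subsheaves over $\Aff^2$. On a general fibre we see that the subspaces are $\bigoplus_{\nu_0\le\nu}U[\nu_0]\otimes U'$. The class $D$ preserves this filtration. On a graded piece it acts by its restriction to the corresponding fixed section, because the attracting set contracts to that section. So on $U[\nu]\otimes U'[\nu']$,
\[
F(D)=\delta(\nu)+(\text{terms lowering }\nu).
\]
In the same way,
\[
F(D')=\delta(\nu+\nu')-\delta(\nu')+(\text{terms raising }\nu).
\]
Hence the part of $M$ that preserves $\nu$ is $\Omega_{\mathfrak h}$.

Now view $M-\Omega_0$ as a $\gd$-map $\End(U')^*\to\End(U)$. Its image has no zero weight, while its weights lie in the root lattice. So the image is zero and $M=\Omega_0$. Taking the terms that lower $\nu$ gives \eqref{EqTwo}.
\end{proof}

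\section{Quantum Cohomology}\label{SecQuantum}

\subsection{Preliminaries}

Let $\mathbf d\ne0$ with $\sum d_i=0$. We write $\Mbar(Z,\mathbf d)$ for the space of genus zero stable maps with two marked points whose class is crepant of degree $\mathbf d$. Such curves are contracted in $\Gr$. By Lemma \ref{LemCrepant}, the virtual dimension is $\dim Z-1$.

We use the standard identification of Borel--Moore classes on a fibre product with morphisms between direct images \cite[\S8.6]{CG}. A class of complex dimension $\dim Z-k$ on $Z\times_{\Gr}Z$ is a morphism $\mathcal K\to\mathcal K[2k]$, which acts on cohomology by convolution. Thus
\[
Q_{\mathbf d}=\ev_*[\Mbar(Z,\mathbf d)]^{vir}\colon\ \mathcal K\to\mathcal K[2].
\]
Stable maps to $E\times Z_\mu$ are constant in $E$. So $Q_{\mathbf d}$ acts on $H^*_T(E\times Z_\mu)=H^*_T(Z_\mu)$ as the two-point operator
\[
\gamma\longmapsto\ev_{2*}\big(\ev_1^*\gamma\cap[\Mbar(Z_\mu,\mathbf d)]^{vir}\big)
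\]
used in \eqref{EqDef}. Our task is therefore to find the matrix $F(\pr Q_{\mathbf d}\,\iota)$.

\subsection{Reduction to walls}

First let $\ul=(\omega_b,\omega_c)$. Restrict the deformation $\mathcal Z\to\Aff^2$ of Appendix \ref{AppB} to a line $B$ through the origin, transversal to the diagonal, and call the total space $\mathcal Z_B$. The fibres over $B\setminus0$ are $Z_b\times Z_c$. On them $D_1$ and $D_2$ are both nef, so they contain no curve of degree $n(e_1-e_2)$ with $n\neq0$, crepant or not. Hence for $n\ge1$
\[
\Gamma_n=\ev_*[\Mbar(\mathcal Z_B,n(e_1-e_2))]^{vir}
\]
is a class of dimension $\dim Z$ on $Z\times_\Gr Z$, that is, an endomorphism of $\mathcal K$. We define the \emph{wall operators}
\[
R_n=n\,F(\pr\Gamma_n\,\iota)\in\End_{\gd}(V_b\otimes V_c).
\]
They are $\gd$-linear because they come from endomorphisms of $\IC_b*\IC_c$.

\begin{proposition}\label{PropWalls}
Let $\ul$ be arbitrary. If $\mathbf d=n(e_i-e_j)$ with $i<j$ and $n\ge1$, then
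\[
F(\pr Q_{\mathbf d}\,\iota)=-\frac\hbar n\,R_n^{ij}.
\]
For all other $\mathbf d\ne0$ this matrix is zero.
\end{proposition}

\begin{proof}
The class $\ev_*[\Mbar(\mathcal Z,\mathbf d)]^{vir}$ for the family $\mathcal Z\to\Aff^l$ extends $Q_{\mathbf d}$, by deformation invariance. Composing with $\iota$ and $\pr$ gives an endomorphism of degree two of the fusion product of the $\IC_{b_i}$.

Consider a fibre in which $t_k$ differs from all the other points. Then $Z_{b_k}$ splits off as a factor. A curve in our moduli space is contracted in the Beilinson--Drinfeld Grassmannian, so it has $d_k=0$. By Lemma \ref{LemCrepant} its projection to $Z_{b_k}$ is numerically trivial, hence constant.

It follows that the moduli space is empty away from the walls $t_i=t_j$. Near a general point of such a wall it is empty unless $\mathbf d=n(e_i-e_j)$ with $n\ge1$. In that case it is the product of the moduli space for the pair $(\lambda_i,\lambda_j)$ with the remaining factors, on which the correspondence is the diagonal. Now apply Lemma \ref{LemWall}.
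\end{proof}

\subsection{Computation of wall contributions}

In the rest of this section $\ul=(\omega_b,\omega_c)$. We apply $A$-equivariant virtual localization \cite{GP} to $\Gamma_n$.

\subsubsection{Unbroken maps}

The domain of an $A$-fixed stable map carries an action of a finite cover of $A$. Call a component of the domain \emph{active} if $D_1$ has positive degree on it. Call the map \emph{broken} if two active components are separated by a node at which the two tangent weights do not add up to zero. The next lemma is a version of the vanishing for broken curves in \cite{OP,MO}. It does not use a symplectic form.

\begin{lemma}\label{LemBroken}
A connected component of the fixed locus that contains a broken map has zero virtual class.
\end{lemma}

\begin{proof}
A node with nonzero smoothing weight persists along the component, together with the degrees on its two sides, and its smoothing belongs to the moving part of the obstruction theory. Pass to the finite \'etale cover on which such a node is chosen. By the splitting property of the obstruction theory \cite{Be}, the virtual class there is
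\[
\Delta^!\big([M_1]^{vir}\times[M_2]^{vir}\big).
\]
Here $M_1,M_2$ are fixed loci in the moduli spaces of the two halves, and $\Delta$ is the diagonal of $\mathcal F=\mathcal Z_B^A$.

The variety $\mathcal F$ is smooth over $B$, and $\Delta$ factors through the principal divisor $\mathcal F\times_B\mathcal F\subset\mathcal F\times\mathcal F$. Each half contains an active component, so both $M_1$ and $M_2$ lie set-theoretically over $0\in B$. Thus $M_1\times M_2$ maps into this divisor. The Gysin map of the divisor is then the first Chern class of a trivial line bundle, which is zero.
\end{proof}

Call an operator on $V_b\otimes V_c$ \emph{root-supported} if it changes the weight of the first factor only by integer multiples of roots, zero included.

\begin{proposition}\label{PropSupport}
The operator $R_n$ is root-supported and kills the product of the highest vectors.
\end{proposition}

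\begin{proof}
Under $L_1$, an active component maps onto an $A$-invariant curve in $\Gr$. This curve is fixed by a subtorus of codimension one, so it lies in the affine Grassmannian of the centralizer of that subtorus. Hence the subtorus is $A_\alpha=(\ker\alpha^\vee)^\circ$ for a root $\alpha$, and the endpoints of the curve differ by a multiple of $\alpha$.

In an unbroken map, the rotation weights agree up to sign along the chain joining any two active components. So all active components have the same root $\pm\alpha$. On the other components $L_1$ is constant. Therefore the values of $L_1$ at the two marked points differ by a multiple of $\alpha$.

For a weight $\eta$, the localized $A$-equivariant cohomology of $Z_\eta$ is the direct sum of the cohomologies of the fixed loci over the points $(\nu,\eta-\nu)$. These summands are the generalized eigenspaces of $D_1$, with eigenvalues $(\nu,x)$. By Lemma \ref{LemBroken}, $\Gamma_n$ changes $\nu$ only by multiples of roots. The maps $\iota$, $\pr$ and $\Stab$ commute with $D_1$, and at $\hbar=0$ the matrix $F(D_1)$ acts on $V_b[\nu]\otimes V_c$ by $(\nu,x)$. This proves the first claim. The second holds because $Z_\eta$ is a point for $\eta=\omega_b+\omega_c$.
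\end{proof}

\subsubsection{Off-diagonal elements}

By a \emph{triple} we mean $(\alpha,\nu,\nu')$ with
\[
\alpha\in\Phi_+,\qquad\nu\in W\omega_b,\qquad\nu'\in W\omega_c,\qquad\pair\nu{\alpha^\vee}=\pair{\nu'}{\alpha^\vee}=1.
\]
It gives two fixed points $p=(\nu,\nu'-\alpha)$ and $p'=(\nu-\alpha,\nu')$ of $Y^\circ$, lying over $\eta=\nu+\nu'-\alpha$. Choose nonzero vectors $v_p,v_{p'}\in V_b\otimes V_c$ with these pairs of weights. For an operator $R$, let $R[p',p]$ be the coefficient of $v_{p'}$ in $Rv_p$. Note that $\Omega_0[p',p]\ne0$.

The component of $(Y^\circ)^{A_\alpha}$ through $p$ is the convolution of two minuscule orbits for $PGL_2$, that is, the Hirzebruch surface $\mathbb F_2$. Being complete, it is also a connected component of $Y^{A_\alpha}$. The only curve in it contracted by $m$ is the $(-2)$-curve $C$, which joins $p$ to $p'$. The tangent $T$-weight of $C$ at $p$ is $\alpha^\vee$, and its degree is $r_\alpha(e_1-e_2)$ by \eqref{EqDelta}.

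Choose a general cocharacter $\xi$ of $A_\alpha$, and let $N\subset TY|_C$ be the subbundle on which $\xi$ has positive weights.

\begin{proposition}\label{PropEdge}
For any triple, $R_n[p',p]=0$ unless $r_\alpha$ divides $n$. If $n=kr_\alpha$, then
\[
R_n[p',p]=(-1)^{k\deg N}\,\Omega_0[p',p].
\]
\end{proposition}

\begin{proof}
Consider an unbroken map with marked points at $p$ and $p'$. Its active components all have root $\pm\alpha$, and its other components are contracted in $Y$. So its image in $Y$ is a connected $A_\alpha$-fixed curve through $p$, and must be $C$. Since $\pi$ is an isomorphism near $C$, the map goes to $C$. Two active components meeting each other, or meeting the same contracted subcurve, would break the map. So it is the cover $f$ of $C$ of degree $k=n/r_\alpha$, totally ramified at $p$ and $p'$.

Next we compute the contribution of $f$, working $A$-equivariantly. Near $C$, the threefold $\mathcal Z_B^{A_\alpha}$ is the Grothendieck--Springer resolution for $\mathfrak{sl}_2$. So the normal bundle of $C$ in it is $\OO(-1)^{\oplus2}$. The weights of the two summands at $(p,p')$ are $(-\alpha^\vee,0)$ and $(0,\alpha^\vee)$. The moving weights of $H^0(f^*TC)$ are $j\alpha^\vee/k$ with $0<|j|\le k$. The weights of $H^1(f^*\OO(-1)^{\oplus2})$ are $j\alpha^\vee/k$ with $0<|j|<k$. Thus $f$ is an isolated unobstructed point of the fixed locus, with $k$ automorphisms, and these directions contribute $-(\alpha^\vee)^2$ to the Euler class of the virtual normal bundle.

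By \eqref{EqWeights}, the multiplicities of $\beta^\vee$ and $-\beta^\vee$ differ by $\pair\eta{\beta^\vee}$, both at $p$ and at $p'$. So the rest of the tangent bundle equals $N+N^\vee+E'$ in $K_A(C)$, for a constant virtual representation $E'$. For a line bundle $\mathcal L$ on $\PP^1$ with weights $w_0,w_\infty$ not proportional to $\alpha^\vee$, Serre duality gives, as in \cite{MO},
\[
e\big(H^0(\mathcal L\oplus\mathcal L^\vee)-H^1(\mathcal L\oplus\mathcal L^\vee)\big)=(-1)^{\deg\mathcal L+1}w_0w_\infty .
\]
Therefore
\begin{align*}
e(N^{vir}_f)&=-(\alpha^\vee)^2\,(-1)^{k\deg N+\rk N}\,e(N_p)\,e(N_{p'})\,e(E'),\\
e(T_{p'}Y)&=-(\alpha^\vee)^2\,(-1)^{\rk N}\,e(N_{p'})^2\,e(E').
\end{align*}
Write $\ell_p(v)=\Stab(v)|_p$, and similarly for $p'$. At $\hbar=0$ the vector $v_p$ is an eigenvector of $F(D_1)$, so $\iota\Stab(v_p)$ restricts to zero on the fixed locus away from $p$. For the same reason, $\ell_{p'}$ at $\hbar=0$ only sees the coefficient of $v_{p'}$. The localization formula, with weight $e(T_{p'}Y)/(k\,e(N_f^{vir}))$, now gives
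\begin{equation}\label{EqQuantumEntry}
R_n[p',p]\,\ell_{p'}(v_{p'})=r_\alpha(-1)^{k\deg N}\,\frac{e(N_{p'})}{e(N_p)}\,\ell_p(v_p)\qquad\text{at }\hbar=0.
\end{equation}

It remains to compare this with $\Omega_0$, for which we restore $\hbar$. By the filtration in the proof of Proposition \ref{PropClassical}, near $p$ the class $v_p$ is a nonzero multiple of the Thom class of the attracting manifold of $p$. So $\ell_p(v_p)$ is a nonzero multiple of the product of the repelling weights. By \eqref{EqWeights},
\[
\ell_p(v_p)=(\alpha^\vee+\hbar)\,g,\qquad\ell_{p'}(v_p)=\hbar\,g',
\]
where $g,g'$ are polynomials and $g$ does not vanish identically on $\alpha^\vee=\hbar=0$. The two restrictions are congruent modulo $\alpha^\vee$, since $C$ joins $p$ to $p'$. Hence $g=g'$ on $\alpha^\vee=\hbar=0$.

Apply $\ell_{p'}$ to the identity $F(D_1)v_p=\delta(\nu)v_p-\hbar\,\Omega_<v_p$ from \eqref{EqTwo}. Since $\delta(\nu)-\delta(\nu-\alpha)=r_\alpha\alpha^\vee$, we get
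\begin{equation}\label{EqClassicalEntry}
\Omega_0[p',p]\,\ell_{p'}(v_{p'})=r_\alpha\,\alpha^\vee g'\qquad\text{at }\hbar=0.
\end{equation}
Dividing \eqref{EqQuantumEntry} by \eqref{EqClassicalEntry} gives
\[
\frac{R_n[p',p]}{\Omega_0[p',p]}=(-1)^{k\deg N}\,\frac{e(N_{p'})}{e(N_p)}\cdot\frac g{g'}.
\]
The left side is a constant, and both fractions on the right equal $1$ on $\alpha^\vee=0$.
\end{proof}

\section{Representation-Theoretic Reformulation}\label{SecRep}

\subsection{The twisted trigonometric KZ connection}\label{SecKZ}

For $\gd$ of type $B_n,C_n,F_4,G_2$, the algebra $\gt$ has type $D_{n+1},A_{2n-1},E_6,D_4$ respectively. For simply-laced $\gd$ we have $\gt=\gd$. In every case $(\widehat{\mathfrak g})^\vee$ is the affine algebra attached to the pair $(\gt,\sigma)$.

The nodes $b\in I$ are the $\sigma$-orbits of nodes of $\gt$, and for $r>1$ the short nodes are the free orbits. Choose representatives $\widetilde b$ that form a connected subdiagram, and let $\Vt_b$ be the fundamental $\gt$-module at $\widetilde b$. Its highest vector generates $V_b$ under $\gd$. All its $\gd$-weights are at most $\omega_b$, and $\omega_b$ occurs once. So $\Vt_b$ and $V_b$ have the same set of weights and the same extremal weight spaces, and there is a unique $\gd$-linear projection $\Vt_b\to V_b$. The map $\Pi$ is the tensor product of these projections.

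Normalize $\widetilde\Omega$ so that the roots of $\gt$ have square length $2$, and put
\[
\Omega_n=\sum_{s=0}^{r-1}\zeta^{-ns}(\sigma^s\otimes1)\widetilde\Omega .
\]
These tensors are $\gd$-invariant. For $n=0$ we recover the tensor $\Omega_0$ of Section \ref{SecNotation}, as one checks on a short simple root. The $r$-matrix \eqref{EqR} expands as
\begin{equation}\label{EqExpansion}
\rr(z)=\Omega_-+\sum_{n\ge1}z^n\,\Omega_n .
\end{equation}
It is the standard solution of the classical Yang--Baxter equation attached to $(\gt,\sigma)$ in \cite{BD}, so $\nabla^{KZ}$ is flat. For $r=1$ this is the usual trigonometric KZ connection \cite{EFK}. Hamiltonians with poles of the form \eqref{EqR} are studied in \cite{VY} as cyclotomic Gaudin Hamiltonians.

\subsection{Rigidity of invariant operators}\label{SecRigidity}

Fix $b,c\in I$. For a connected subdiagram $J$, the sum $\sum_{a\in J}\alpha_a^\vee$ equals $\alpha^\vee$ for a root $\alpha$ with $r_\alpha=\max_{a\in J}r_a$. We single out at most three \emph{test triples}.
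\begin{itemize}
\item[(T1)] $(\alpha,\omega_b,\omega_c)$, where $\alpha^\vee=\sum_{a\in I}\alpha_a^\vee$. Here $r_\alpha=r$.
\item[(T2)] If $r>1$ and $b,c$ are both short: $(\alpha,\omega_b,\omega_c)$, where $\alpha^\vee$ is the sum of the $\alpha_a^\vee$ over all short nodes. Here $r_\alpha=1$.
\item[(T3)] In types $B_n$ ($n\ge2$) and $G_2$: $(\alpha,\omega_b,s_\gamma\omega_c)$. Here $\alpha$ is as in (T1), and $\gamma$ is a root orthogonal to $\alpha$ such that their span meets $\Phi$ in a system of type $B_2$ or $G_2$.
\end{itemize}

\begin{proposition}\label{PropRigid}
Let $R\in\End_{\gd}(V_b\otimes V_c)$ be root-supported. If $R$ kills the product of the highest vectors, and $R[p',p]=0$ for all test triples, then $R=0$.
\end{proposition}

\begin{proof}
View $R$ as a $\gd$-map $\End(V_c)^*\to\End(V_b)$. Every weight of an irreducible constituent $M$ of its image is an integer multiple of a root.

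\emph{Step 1: the possible constituents.} Let $\theta$ be the highest root and, for $r>1$, let $\theta_s$ be the highest short root. We claim that the highest weight of $M$ is $0$, $\theta$, $\theta_s$ or $2\theta_s$, the last only in types $B_n$ and $G_2$. This is clear in rank one, where $\dim V_b=2$. In higher rank the highest weight is $k\theta$ or $k\theta_s$, and each excluded case has a weight that is not a multiple of a root:
\begin{itemize}
\item for $k\theta$ with $k\ge2$, take $(k-1)\theta+\beta$, where the root $\beta$ makes the smallest positive angle with $\theta$;
\item for $k\theta_s$ with $k\ge3$, take the dominant weight $(k-2)\theta_s+\theta$;
\item for $2\theta_s$ in types $C_n$ ($n\ge3$) and $F_4$, take $\theta_s+\beta$ with $\beta$ short at angle $\pi/3$ to $\theta_s$; this weight has square length $6$.
\end{itemize}
The remaining modules are self-dual. The module $V_{2\theta_s}$ is the traceless symmetric square of $V_{\theta_s}$, and long roots occur in it with multiplicity one.

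\emph{Step 2: multiplicities.} We use a standard argument from \cite{PRV}. Let $M$ be nontrivial, let $\phi\colon M\to\End(V_b)$ be a nonzero $\gd$-map, and let $v,v^*$ be the highest vector of $V_b$ and its dual covector. The functional $u\mapsto\pair{v^*}{\phi(u)v}$ on $M[0]$ is nonzero, because $v^*\otimes v$ generates $V_b^*\otimes V_b$. Let $\mathsf e_a$ be the Chevalley raising operators. Then $M[0]=\sum_a\mathsf e_aM[-\alpha_a]$, and
\[
\pair{v^*}{\phi(\mathsf e_au)v}=\pair{v^*}{\mathsf e_a\phi(u)v},\qquad u\in M[-\alpha_a].
\]
This vanishes for $a\ne b$, since $\omega_b-\alpha_a$ is not a weight of $V_b$. Hence
\begin{equation}\label{EqPRV}
\phi\big(M[-\alpha_b]\big)\,v\ne0,
\end{equation}
and the multiplicity of $M$ in $\End(V_b)$ is at most $\dim M[-\alpha_b]$.

So $V_\theta$ occurs once. The module $V_{\theta_s}$ occurs at most once, and only for short $b$. The module $V_{2\theta_s}$ occurs at most once for long $b$. For short $b$ it does not occur in type $B_n$, where $V_b$ is the spin module, and it occurs once in type $G_2$, where $\dim V_b=7$. The same holds for $c$. Therefore
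\[
R=a_0+a_\theta C_\theta+a_{\theta_s}C_{\theta_s}+a_{2\theta_s}C_{2\theta_s},
\]
where $C_\Lambda$ is the image of the invariant tensor in $V_\Lambda\otimes V_\Lambda$. We omit a term if its module does not occur in both $\End(V_b)$ and $\End(V_c)$.

\emph{Step 3: nonvanishing.} The operator $C_\theta$ is proportional to $\Omega_0$, so its test elements are nonzero. Let $\alpha$ be the root in (T1) or (T2), and suppose that $r_b=r_\alpha$. Adding one node at a time, we obtain $\alpha$ from $\alpha_b$ by simple reflections other than $s_b$. These fix $\omega_b$, so \eqref{EqPRV} holds with $\alpha$ in place of $\alpha_b$.

The same conclusion holds for $M=V_{2\theta_s}$ and $\alpha$ long when $b$ is short in type $G_2$. Indeed, only two pairs of weights of $V_b$ differ by $\alpha$, and $s_\gamma$ exchanges them. Applying the Chevalley anti-involution gives the corresponding statements for raising operators on $V_c$. Thus $C_{2\theta_s}$ has a nonzero element at (T1), and $C_{\theta_s}$ has a nonzero element at (T2).

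\emph{Step 4: conclusion.} The term $C_{\theta_s}$ contributes to neither (T1) nor (T3), since $V_{\theta_s}$ has no long root among its weights. If there is no term $C_{2\theta_s}$, then (T1) gives $a_\theta=0$.

Otherwise, let $\alpha,\gamma$ be as in (T3), and lift $s_\gamma$ to the $SL_2$ of the root $\gamma$. The lift acts by $+1$ on $V_\theta[\alpha]$, because $\alpha\pm\gamma$ are not roots. It acts by $-1$ on the line $V_{2\theta_s}[\alpha]$, because $\alpha\pm\gamma$ are weights of that module and $\alpha\pm2\gamma$ are not. So (T1) and (T3) say that the sum and the difference of nonzero multiples of $a_\theta$ and $a_{2\theta_s}$ vanish. Both coefficients are therefore zero.

Finally, (T2) gives $a_{\theta_s}=0$, and the product of the highest vectors gives $a_0=0$.
\end{proof}

\subsection{Identification}

Let $c_n$ be the eigenvalue of $\Omega_n$ on the product of the highest vectors of $\Vt_b$ and $\Vt_c$. If their weights are $\widetilde\omega_b$ and $\widetilde\omega_c$, then $c_n=\sum_s\zeta^{-ns}(\widetilde\omega_b,\sigma^s\widetilde\omega_c)$.

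\begin{theorem}\label{ThmWall}
For all $b,c\in I$ and $n\ge1$, we have $R_n=(o_b/o_c)^n\,(\Pi\Omega_n-c_n)$ on $V_b\otimes V_c$.
\end{theorem}

\begin{proof}
Both sides are $\gd$-linear and root-supported, and both kill the product of the highest vectors. For the left side this is Proposition \ref{PropSupport}. For the right side, note that every root of $\gt$ restricts to a root of $\gd$. By Proposition \ref{PropRigid}, it remains to compare the test elements.

Lemma \ref{LemParity} gives $(-1)^{\deg N}=(o_b/o_c)^{r_\alpha}$ for the test triples. By Proposition \ref{PropEdge}, it is therefore enough to show that $\Omega_n[p',p]$ equals $\Omega_0[p',p]$ if $r_\alpha$ divides $n$, and is zero otherwise.

For (T1) and (T3), the subspaces of $\gt$ of weights $\pm\alpha$ lie in $\gd$. So $\sigma$ fixes them, and the claim follows by summing $\zeta^{-ns}$ over $s$.

For (T2), the roots of $\gt$ that restrict to $\alpha$ are the $\sigma^s\widetilde\alpha$, where $\widetilde\alpha$ is the sum of the simple roots at the nodes $\widetilde a$ with $a$ short. Of these, only $\widetilde\alpha$ involves the node $\widetilde b$, and only $\widetilde\alpha$ involves $\widetilde c$. So only the term $s=0$ of $\Omega_n$ contributes, and the matrix element does not depend on $n$.
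\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropWalls}, $\Stab$ intertwines $D_i*$ with
\[
F(D_i)+\hbar\sum_{j<i}\sum_{n\ge1}q^{n(e_j-e_i)}R_n^{ji}-\hbar\sum_{j>i}\sum_{n\ge1}q^{n(e_i-e_j)}R_n^{ij}.
\]
By Theorem \ref{ThmWall}, $q^{n(e_i-e_j)}R_n^{ij}=(z_i/z_j)^n(\Pi\Omega_n^{ij}-c_n^{ij})$ for $i<j$. By Proposition \ref{PropClassical} and \eqref{EqExpansion}, the terms with $\Omega_n$ combine with $F(D_i)$ into $\Pi H_i$. The scalar terms add up to $z_i\partial_{z_i}\psi$, because
\[
\psi=\hbar\sum_{i<j}\sum_{n\ge1}\frac{c_n^{ij}}n\,(z_i/z_j)^n .
\]
This proves \eqref{EqMain}. The map $\Stab$ involves none of the auxiliary choices, and $\IH^*_T(X)$ is free over $H^*_T(\mathrm{pt})$ by parity vanishing. So \eqref{EqMain} determines $D_i*$.

If $G$ is simply laced, then $\Vt=V$. If $X$ is smooth, then by \eqref{EqSmooth} only extremal weight spaces contribute to $\Vt[\mu]$, and again $\Vt[\mu]=V[\mu]$. In both cases $\Pi$ is the identity on this space, and conjugation by $e^\psi$ removes the scalar term.
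\end{proof}

\subsection{Consequences and examples}

\begin{corollary}\label{CorAll}
Let $G$ be simply laced and let $\Lambda_1,\dots,\Lambda_k$ be arbitrary nonzero dominant coweights. Form $\ul$ by writing each $\Lambda_a$ as the sum of a block of consecutive fundamental coweights, and let $D'_a$ be the sum of the $D_i$ over the $a$-th block. Then the operators $D'_a*$ can be restricted to the locus where the $z_i$ in each block coincide. There they preserve the summand $\IH^*_T(\Gr^{\underline\Lambda}_\mu)$ of $\IH^*_T(X)$. Up to a scalar gauge transformation, they define on it the trigonometric KZ connection of $(V_{\Lambda_1}\otimes\dots\otimes V_{\Lambda_k})[\mu]$.
\end{corollary}

\begin{proof}
When we sum \eqref{EqMain} over a block, the terms with both indices in that block cancel. On the given locus, what remains is \eqref{EqH} for the tensor products over the blocks, plus a scalar of the same form as before. This operator preserves the product of the submodules $V_{\Lambda_a}$. By naturality of $\Stab$, that product corresponds to the summand $\IC(\overline{\Gr^{\Lambda_1}})*\dots*\IC(\overline{\Gr^{\Lambda_k}})$ of $\mathcal I$.
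\end{proof}

The generalized slice $\overline{\mathcal W}{}^\lambda_\mu$ of \cite{BFN} is an affine variety. It is the preimage of $\overline{\Gr^\lambda}\subset G((t^{-1}))/G[t]$ in
\[
\mathcal W_\mu=B^+_1[[t^{-1}]]\;t^\mu\;U^-_1[[t^{-1}]].
\]
Here $B^+$ is the Borel subgroup, $U^-$ is the opposite maximal unipotent subgroup, and the subscript means that the value at $t=\infty$ is $1$. Definition \eqref{EqDef} applies without change to $\overline{\mathcal W}{}^\lambda_\mu\times_\Gr Y$.

\begin{corollary}\label{CorGen}
Let $\mu$ be any weight of $V$. The localized $T$-equivariant intersection cohomologies of $\overline{\mathcal W}{}^\lambda_\mu\times_\Gr Y$ and of $X$ are isomorphic, compatibly with the operators $D_i*$. So Theorem \ref{ThmMain} holds for generalized slices after localization.
\end{corollary}

\begin{proof}
The open cell of $G((t^{-1}))/G[t]$ around $[\mu]$ is $E\times G_1[[t^{-1}]]\cdot[\mu]$. Projecting to the second factor gives, near $t^\mu$, a $T$-equivariant map $\mathcal W_\mu\to G_1[[t^{-1}]]\cdot[\mu]$ between formally smooth schemes. Its differential at $t^\mu$ is surjective, because
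\[
t^{-1}\mathfrak b^+[[t^{-1}]]+\Ad_{t^\mu}\big(t^{-1}\mathfrak u^-[[t^{-1}]]\big)+\mathfrak g[t]+\Ad_{t^\mu}\mathfrak g[t]=\mathfrak g((t^{-1})).
\]
So it has the lifting property for Artinian points at $t^\mu$. Its base change to $X_0$ is then a smooth map from a $T$-invariant neighbourhood of $t^\mu$ in $\overline{\mathcal W}{}^\lambda_\mu$ to $X_0$.

All curves lie in fibres over these affine varieties. Hence the moduli spaces, their virtual classes and the $\IC$ sheaves are pulled back along this smooth map, and pullback commutes with $D_i*$. Finally, $t^\mu$ is the only $T$-fixed point of $\mathcal W_\mu$. So the fixed loci agree, and both pullback and restriction to the neighbourhood are isomorphisms after localization.
\end{proof}

\begin{example}\label{ExSign}
Let $G=PGL_3$, $\ul=(\omega_1,\omega_2)$ and $\mu=0$, so that $X=T^*\PP^2$. The obstruction bundle for lines is trivial of weight $-\hbar$. Hence $Q_{e_1-e_2}=-\hbar\,[\PP^2\times\PP^2]$, and $R_1$ has trace $3$ on $V[0]$. The trace of $\Omega_0-(\omega_1,\omega_2)$ is $-3$. So one must take $z_1/z_2=-q^{e_1-e_2}$, in agreement with \eqref{EqO}.
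\end{example}

\begin{example}
Let $\gd=\mathfrak{sp}_{2n}$ with $n\ge2$, $\ul=(\omega_1,\omega_1)$ and $\mu=0$. Then $X$ is the cotangent bundle of a quadric of dimension $2n-1$. Let $P$ be the flip of $\C^{2n}\otimes\C^{2n}$, let $P_0$ be the projector onto the invariant line, and put $z=q^{e_1-e_2}$. Theorem \ref{ThmMain} gives
\[
D_1*{}=D_1\cup{}-\hbar\,\frac z{1-z}\,(P-1)-2n\hbar\,\frac z{1+z}\,P_0 .
\]
The pole at $z=1$ comes from the Casimir tensor of $\mathfrak{sl}_{2n}$. The KZ connection of $\mathfrak{sp}_{2n}$ has no counterpart of the second pole.
\end{example}

\begin{example}\label{ExNotFlat}
Let $\gd=\mathfrak{so}_5\subset\gt=\mathfrak{so}_6$ and $V=\C^4\otimes\C^4\otimes\C^5$. The $(-1)$-eigenspace of $\sigma$ maps $\C^5\subset\C^6$ to the complementary line. So $\Pi\Omega_n^{13}=\Pi\Omega_n^{23}=0$ on $V$ for odd $n$. Writing $\bar\rr=\Pi\rr$, we have
\[
[\nabla^Q_1,\nabla^Q_2]=\hbar^2\big([\bar\rr^{12},\bar\rr^{13}+\bar\rr^{23}]+[\bar\rr^{13},\bar\rr^{23}]\big).
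\]
Take the part that is odd in $z_1$, and then its residue at $z_1=z_3$. The result is a nonzero multiple of $[\Omega_1^{12},\Omega_0^{13}]$. This is not zero, because $\Omega_1^{12}$ does not commute with $\gd$ acting on the first factor alone. So $\nabla^Q$ is not flat for some $\mu$.
\end{example}

\appendix

\section{Equivariant geometry of the test curves}\label{AppA}

\begin{lemma}\label{LemParity}
For each test triple and a suitable general $\xi$, we have $(-1)^{\deg N}=(o_b/o_c)^{r_\alpha}$.
\end{lemma}

\begin{proof}
Let $\Theta=\{\beta\in\Phi:\pair\xi{\beta^\vee}>0\}$. This set is stable under $s_\alpha$, and it contains exactly one of $\pm\beta$ for each root $\beta\ne\pm\alpha$. By localization, $\deg N=(c_1(N)|_p-c_1(N)|_{p'})/\alpha^\vee$. Since $p'=s_\alpha p$, formula \eqref{EqWeights} gives, for any triple,
\begin{equation}\label{EqDegree}
\deg N=\sum_{\beta\in\Theta}\big(\pair\nu{\beta^\vee}_+-\pair{\nu'}{\beta^\vee}_+\big)\pair\alpha{\beta^\vee}.
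\end{equation}

Consider (T1) and (T2), with any general $\xi$, and write $\alpha^\vee=\sum_{a\in J}\alpha_a^\vee$. Both weights are dominant, so
\[
\deg N=\sum_{\beta\in\Theta\cap\Phi_+}\pair{\omega_b-\omega_c}{\beta^\vee}\pair\alpha{\beta^\vee}.
\]
As $\omega_b-\omega_c$ is orthogonal to $\alpha$, the terms of $\beta$ and $s_\alpha\beta$ cancel when both roots are positive. The other positive roots, apart from $\alpha$, form pairs $\{\beta,\beta'=-s_\alpha\beta\}$ with $\beta^\vee+\beta'^\vee=\pair\alpha{\beta^\vee}\alpha^\vee$. Exactly one member of each pair lies in $\Theta$.

Suppose $r\le2$. Modulo $2$, only the pairs with $\pair\alpha{\beta^\vee}=1$ matter. They are the decompositions $\alpha^\vee=\beta^\vee+\beta'^\vee$ with $\beta,\beta'$ positive and of equal length. Such a decomposition is obtained by cutting $J$ at an edge both of whose ends $a$ satisfy $r_a=r_\alpha$. It contributes $\pm1$ if the edge separates $b$ from $c$, and $0$ otherwise. By \eqref{EqO}, $o_a^{r_\alpha}$ changes sign exactly across these edges of $J$. This proves the claim for $r\le2$.

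In type $G_2$, the claim is trivial for $b=c$. If $b\ne c$, we are in case (T1), and there is a single pair. It contains the short simple root $\beta$, for which $\pair\alpha{\beta^\vee}=3$. So $\deg N=\pm3$, while $(o_b/o_c)^3=-1$.

For (T3), let $\Psi$ be the rank two subsystem in the span of $\alpha$ and $\gamma$. Choose the direction of $\xi$ so that $\Theta\setminus\Psi$ is stable under $s_\gamma$. In rank two this is automatic, and otherwise it suffices to take $\xi$ close to a general point of $\ker\alpha^\vee\cap\ker\gamma^\vee$. We also have $s_\gamma(\Theta\cap\Psi)=-(\Theta\cap\Psi)$. So replacing $\omega_c$ by $s_\gamma\omega_c$ changes \eqref{EqDegree} by
\[
\sum_{\beta\in\Theta\cap\Psi}|\pair{\omega_c}{\beta^\vee}|\,\pair\alpha{\beta^\vee}
\equiv\sum_{\beta\in\Theta\cap\Psi}\pair{\omega_c}{\beta^\vee}\pair\alpha{\beta^\vee}
=\frac12\sum_{\beta\in\Theta\cap\Psi}\pair\alpha{\beta^\vee}^2\pmod2 .
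\]
The last equality uses the symmetry $s_\alpha$. Since $\alpha$ is long, the right side is $4$ for $B_2$ and $10$ for $G_2$. Hence (T3) has the same parity as (T1).
\end{proof}

\section{Deformations}\label{AppB}

\subsection{The Beilinson--Drinfeld family}

Let $\mathcal G\to\Aff^l$ be the Beilinson--Drinfeld Grassmannian of $G$-bundles on $\Aff^1$ trivialized away from $t_1,\dots,t_l$. Making the $i$-th modification at $t_i$ deforms $Z\to Y\to\Gr$ to $\mathcal Z\to\mathcal Y\to\mathcal G$, with $\mathcal Z$ smooth and projective over $\Aff^l$. The torus $T$ acts on these spaces. The subtorus $A$ acts fibrewise, and the tangent weight of the base is $-\hbar$, since the substitution $t\mapsto st$ moves a singular point $t_i$ to $s^{-1}t_i$.

The exceptional divisors and the morphisms $\iota,\pr$ extend by the same twisted product construction. The class $\delta$ extends as $1/2h^\vee$ times the class of the determinant line bundle of the adjoint bundle, so the $D_i$ extend too. All these objects factorize: where two groups of the points $t_i$ are disjoint, they are the products of the corresponding objects for the two groups.

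Let $\Delta\subset\Aff^l$ be the union of the walls $\Delta_{ij}=\{t_i=t_j\}$. For $G[[t]]$-equivariant perverse sheaves $\mathcal A_1,\dots,\mathcal A_l$, let $\mathcal A$ be their fusion product, the direct image to $\mathcal G$ of their twisted product. We use the following facts from \cite[\S5 and Proposition 6.4]{MV}; see also \cite{Z}.
\begin{enumerate}
\item The complex $\mathcal A$ is locally acyclic over $\Aff^l$ and restricts to the convolution product on the central fibre. Up to a shift, it is the intermediate extension of the exterior product from the complement of $\Delta$. In particular, it does not depend on the order of the modifications.
\item Let $s\colon\mathcal S_\mu\to\mathcal G$ be the attracting set of the $A$-fixed points of total coweight $\mu$, and let $\rho\colon\mathcal S_\mu\to\Aff^l$ be the projection. Then $F_\mu(\mathcal A)=\rho_*s^!\mathcal A$ is a constant sheaf in a single degree, and its formation commutes with restriction to fibres. Comparing the central fibre with a general one gives the tensor structure of $F$.
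\end{enumerate}
So a $T$-equivariant morphism $\phi\colon\mathcal A\to\mathcal A[2]$ has a matrix $F(\phi)$ with entries in $H^2_T(\Aff^l)=H^2_T(\mathrm{pt})$. It is also the matrix of the restriction of $\phi$ to the central fibre.

\subsection{Morphisms supported on the walls}

\begin{lemma}\label{LemWall}
Let $\varepsilon\colon\mathcal G|_\Delta\to\mathcal G$ be the inclusion. Suppose that $\phi$ vanishes away from $\Delta$, and fix a lift $\mathcal A\to\varepsilon_*\varepsilon^!\mathcal A[2]$. Then
\[
F(\phi)=-\hbar\sum_{i<j}\phi_{ij},
\]
where $\phi_{ij}$ is a constant matrix that can be computed non-equivariantly from the lift, near a general point of $\Delta_{ij}$.

If $l=2$, the lift is the product of the Thom class of $\Delta$ with an endomorphism $\phi'$ of $\varepsilon^*\mathcal A$, and $\phi_{12}=F(\phi'|_0)$. In particular, $\phi_{12}$ is $\gd$-linear.
\end{lemma}

\begin{proof}
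The functor $\rho_*s^!$ commutes with taking sections supported over $\Delta$. So the entries of $F(\phi)$ lift to the group $H^2_{T,\Delta}(\Aff^l)$ of cohomology with supports. There is no cohomology with these supports in lower degrees. Hence this group equals $H^2_\Delta(\Aff^l)$, which has the basis $[\Delta_{ij}]$. The coefficient $\phi_{ij}$ of $[\Delta_{ij}]$ is determined near a general point of the wall, and $[\Delta_{ij}]$ maps to $-\hbar$ in $H^2_T(\Aff^l)$.

If $l=2$, then $\Delta$ is a smooth divisor. By local acyclicity, multiplication by its Thom class is an isomorphism $\varepsilon^*\mathcal A\to\varepsilon^!\mathcal A[2]$, and adjunction gives $\phi'$. The Thom class comes from the base, so multiplication by it commutes with $F$. Thus $\phi_{12}=F(\phi'|_0)$, where $\phi'|_0$ is an endomorphism of the perverse sheaf $\mathcal A_1*\mathcal A_2$.
\end{proof}

\end{document}
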